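\documentclass[11pt,reqno]{amsart}

\usepackage{times}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\BR}{\mathbb{R}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\wt}{\widetilde}
\newcommand{\fg}{\mathfrak{g}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Stable Stationary Harmonic Maps into Lie Groups]{A Short Proof of Partial Regularity for Stable Stationary Harmonic Maps into Compact Lie Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Krantz proved that a stable stationary harmonic map into a compact Lie group with bi-invariant metric is smooth outside a set of Hausdorff codimension at least four. We give a short proof. The Maurer-Cartan form of a harmonic two-sphere has a potential, and one integration by parts shows that this potential destabilizes both the sphere and the cone over it.
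\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Weakly harmonic maps from a surface into a compact manifold are smooth, by a theorem of H\'elein \cite{Hel91}. In higher dimensions they may be discontinuous at every point \cite{Riv95}, so a regularity theory needs further variational hypotheses. For minimizing maps, Schoen and Uhlenbeck \cite{SU82} proved that the singular set has codimension at least three, and that the bound improves if the target carries no nonconstant minimizing cones of low dimension. In \cite{SU84} they obtained codimension four for the target $S^{3} = \SU(2)$.

Hong and Wang \cite{HW99}, Lin and Wang \cite{LW06}, and Li \cite{Li26} developed the corresponding theory for stable stationary maps, with sharp results for round spheres. Hsu \cite{Hsu05} showed that dimension reduction is available for stable stationary maps into any compact target without nonconstant stable harmonic two-spheres. Starting from Hsu's theorem, Krantz obtained codimension four for most compact simple Lie groups in \cite{Kra26a} and for all compact Lie groups in \cite{Kra26b}. The purpose of this paper is to give a simpler proof of the latter result.

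\begin{theorem}[Krantz \cite{Kra26b}]\label{mainthm}
Let $M$ be a compact Riemannian manifold and $G$ a compact Lie group with a bi-invariant metric. If $u : M \to G$ is a stable stationary harmonic map, then the singular set of $u$ has Hausdorff codimension at least four.
\end{theorem}

The number four cannot be increased, since $x/|x| : B^{4} \to \SU(2)$ is minimizing \cite{Lin87}. Examples for other groups are given in \cite{Kra26a}.

As in Krantz's papers, Hsu's theorem reduces the problem to showing that a nonconstant harmonic map $\phi : S^{2} \to G$ is unstable, and that its homogeneous extension to $\BR^{3}$ is unstable too. In \cite{Kra26b} the first fact is quoted from Burstall and Rawnsley \cite{BR90}. For the second, the problem is reduced to simple groups, and a variation is built from Grothendieck's splitting theorem and the highest root. Its second variation is then evaluated with a vanishing theorem and a Chern-Weil formula.

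We use a different variation. Harmonicity says that $\alpha = \phi^{-1}d\phi$ is coclosed, so $\alpha = *d\sigma$ for a function $\sigma : S^{2} \to \fg$ with mean zero. Left translation turns $\sigma$ into a vector field along $\phi$, and we will see that its second variation is
\begin{align}
I_{\phi}(\sigma) = -\int_{S^{2}}|d\sigma|^{2} \leq -2\int_{S^{2}}|\sigma|^{2}. \label{introineq}
\end{align}
Any constant below $-\frac{1}{4}$ on the right would give both instability statements. The only algebraic input is the invariance of the inner product on $\fg$, so all compact groups and all bi-invariant metrics are handled at once.

The potential $\sigma$ itself is classical. It is the dual field of the principal chiral model \cite{ZM78,Nap80}, and potentials of this kind are basic to H\'elein's use of conservation laws \cite{Hel02}. For $G = \SU(2)$ it solves the $H$-system of constant mean curvature surfaces, and our integration by parts is the familiar one in which that system is tested against its own solution; see for example \cite{BC84}. The step that we have not seen elsewhere is to use $\sigma$ as a variation of $\phi$. The reduction to cones in Section \ref{conesection} is due to Hsu and to Schoen and Uhlenbeck, and we use it just as Krantz does. No result of \cite{Kra26a}, \cite{Kra26b}, or \cite{BR90} enters the proof.

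\textbf{AI Acknowledgement}: The argument and the text of this paper were produced by an AI model.

\section{Harmonic Map Basics}
Let $M^{m}$ and $N$ be Riemannian manifolds, with $N$ compact and isometrically embedded in some $\BR^{k}$. The space $W^{1,2}(M,N)$ consists of the maps in $W^{1,2}(M,\BR^{k})$ with values in $N$ almost everywhere, and the energy of such a map is $E[u] = \frac{1}{2}\int_{M}|du|^{2}$. We write $\Sing(u)$ for the set of points having no neighborhood on which $u$ is smooth. If $M$ has a boundary, all statements refer to the interior. A subscript $i$ denotes evaluation on the vector $e_{i}$ of a local orthonormal frame of the domain. Thus $u_{i} = du(e_{i})$ for a map $u$, and $\alpha_{i} = \alpha(e_{i})$ for a one-form $\alpha$.

\begin{definition}[Stationary Harmonic Map]
A map $u \in W^{1,2}(M,N)$ is weakly harmonic if the first variation of $E$ vanishes for compactly supported variations in the target. It is stationary if the first variation also vanishes for compactly supported reparametrizations of the domain.
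\end{definition}

\begin{definition}[Stable Harmonic Map]
A weakly harmonic map $u$ is stable if the index form
\begin{align}
I_{u}(X) = \int_{M}\sum_{i}\Big(|\nabla^{u}_{i}X|^{2} - \langle R^{N}(X,u_{i})u_{i},X\rangle\Big) \label{indexform}
\end{align}
is nonnegative on all bounded, compactly supported $W^{1,2}$ sections $X$ of $u^{*}TN$. The connection $\nabla^{u}$ is induced by the Levi-Civita connection of $N$.
\end{definition}

\section{Cone Stability and Dimension Reduction}\label{conesection}
Throughout, $S^{2}$ is the unit sphere of $\BR^{3}$, with a fixed orientation.

\begin{definition}[Cone Stable Map]
A smooth harmonic map $\phi : S^{2} \to N$ is cone stable if the weakly harmonic map $\wt\phi(x) = \phi(x/|x|)$ is stable on $\BR^{3}$.
\end{definition}

We quote one result from regularity theory. It holds for arbitrary compact targets.

\begin{theorem}[Hsu \cite{Hsu05}]\label{hsuthm}
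Let $M^{m}$ and $N$ be compact Riemannian manifolds. Assume that
\begin{enumerate}
\item[(a)] every stable harmonic map $S^{2} \to N$ is constant, and
\item[(b)] every cone stable harmonic map $S^{2} \to N$ is constant.
\end{enumerate}
Then for every stable stationary harmonic map $u : M \to N$, the set $\Sing(u)$ has Hausdorff dimension at most $m - 4$. It is empty if $m \leq 3$.
\end{theorem}

This is Hsu's compactness theorem combined with Federer's dimension reduction, and we recall how the two hypotheses enter. Under (a), Hsu shows that a sequence of stable stationary maps with bounded energy has a subsequence converging strongly in $W^{1,2}_{\mathrm{loc}}$; see also \cite{KS24}. Tangent maps of $u$ are therefore stable, and at singular points they are nonconstant by Bethuel's $\varepsilon$-regularity theorem \cite{Bet93}. If the conclusion failed, dimension reduction (as in \cite[Chapter 3]{Sim96}) would give a nonconstant tangent map of the form $(x,y) \mapsto \phi(x/|x|)$ on $\BR^{3} \times \BR^{m-3}$. The map $\phi$ is weakly harmonic, hence smooth by \cite{Hel91}. Testing stability with fields $\zeta(y/R)X(x)$, where $\zeta$ is a cutoff and $R \to \infty$, shows that $\phi$ is cone stable. This is excluded by (b).

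Both hypotheses can be checked with a single inequality on $S^{2}$, which goes back to \cite{SU84}.

\begin{proposition}[Schoen-Uhlenbeck]\label{coneprop}
If a harmonic map $\phi : S^{2} \to N$ is stable or cone stable, then every smooth section $X$ of $\phi^{*}TN$ satisfies
\begin{align}
I_{\phi}(X) + \frac{1}{4}\int_{S^{2}}|X|^{2} \geq 0. \label{conestabineq}
\end{align}
\end{proposition}
\begin{proof}
This is immediate if $\phi$ is stable, so suppose that $\phi$ is cone stable. Let $r = |x|$ and $\eta \in C_{c}^{\infty}(0,\infty)$. Since $\wt\phi$ does not depend on $r$, writing \eqref{indexform} in polar coordinates gives
\begin{align*}
0 \leq I_{\wt\phi}\big(\eta(r)X(x/r)\big) = I_{\phi}(X)\int_{0}^{\infty}\eta^{2}\,dr + \int_{S^{2}}|X|^{2}\int_{0}^{\infty}r^{2}(\eta')^{2}\,dr.
\end{align*}
Take $\eta(r) = r^{-1/2}\zeta(\log r)$ with $0 \neq \zeta \in C_{c}^{\infty}(\BR)$. Then
\begin{align*}
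\int_{0}^{\infty}\eta^{2}\,dr = \int_{\BR}\zeta^{2}, \qquad \int_{0}^{\infty}r^{2}(\eta')^{2}\,dr = \int_{\BR}\Big(\zeta' - \frac{\zeta}{2}\Big)^{2} = \int_{\BR}(\zeta')^{2} + \frac{1}{4}\int_{\BR}\zeta^{2}.
\end{align*}
Divide by $\int_{\BR}\zeta^{2}$, replace $\zeta(t)$ by $\zeta(\varepsilon t)$, and let $\varepsilon \to 0$.
\end{proof}

\section{Lie Group Preliminaries}
Let $G$ be a compact Lie group with a bi-invariant metric, and let $\fg$ be its Lie algebra. We need only the following standard facts; see \cite[\S 21]{Mil63}. The trilinear form $\langle X,[Y,Z]\rangle$ on $\fg$ is alternating, and left-invariant vector fields satisfy
\begin{align}
\nabla_{X}Y = \frac{1}{2}[X,Y], \qquad \langle R^{G}(X,Y)Y,X\rangle = \frac{1}{4}|[X,Y]|^{2}. \label{biinv}
\end{align}

Let $\phi : S^{2} \to G$ be smooth. By left translation we identify sections of $\phi^{*}TG$ with functions $X : S^{2} \to \fg$. The differential $d\phi$ is then identified with $\alpha = \phi^{-1}d\phi$, the pullback of the left Maurer-Cartan form. The Maurer-Cartan equation reads
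\begin{align}
d\alpha(e_{1},e_{2}) = -[\alpha_{1},\alpha_{2}]. \label{mceq}
\end{align}

\begin{lemma}\label{indexlemma}
If $\phi : S^{2} \to G$ is harmonic, then $d{*\alpha} = 0$, and every smooth $X : S^{2} \to \fg$ satisfies
\begin{align}
I_{\phi}(X) = \int_{S^{2}}|dX|^{2} + \big\langle X, [X_{1},\alpha_{1}] + [X_{2},\alpha_{2}]\big\rangle. \label{groupindex}
\end{align}
\end{lemma}
\begin{proof}
By \eqref{biinv}, $\nabla^{\phi}_{i}X = X_{i} + \frac{1}{2}[\alpha_{i},X]$. The tension field of $\phi$ is thus $\operatorname{div}\alpha + \frac{1}{2}\sum_{i}[\alpha_{i},\alpha_{i}] = \operatorname{div}\alpha$, which proves the first claim. The $i$th term in the integrand of \eqref{indexform} is
\begin{align*}
\Big|X_{i} + \frac{1}{2}[\alpha_{i},X]\Big|^{2} - \frac{1}{4}|[\alpha_{i},X]|^{2} = |X_{i}|^{2} + \langle X_{i},[\alpha_{i},X]\rangle = |X_{i}|^{2} + \langle X,[X_{i},\alpha_{i}]\rangle.
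\end{align*}
Summing over $i$ proves the second.
\end{proof}

\section{Constructing the Variation}
Let $\phi : S^{2} \to G$ be harmonic. The $\fg$-valued one-form $*\alpha$ is closed by Lemma \ref{indexlemma}, and $S^{2}$ is simply connected. Hence there is a unique smooth $\sigma : S^{2} \to \fg$ with $d\sigma = -{*\alpha}$ and mean zero. Since $** = -1$ on one-forms, we have
\begin{align}
\alpha = *d\sigma, \qquad \int_{S^{2}}\sigma = 0. \label{potential}
\end{align}
We call $\sigma$ the potential of $\phi$. In a positively oriented orthonormal frame, the first equation says that
\begin{align}
\alpha_{1} = -\sigma_{2}, \qquad \alpha_{2} = \sigma_{1}. \label{rotation}
\end{align}
In particular $|d\sigma| = |d\phi|$, so $\sigma \not\equiv 0$ if $\phi$ is nonconstant. Writing $\Delta = \operatorname{div}\operatorname{grad}$, we have $\Delta\sigma = (d{*d\sigma})(e_{1},e_{2}) = d\alpha(e_{1},e_{2})$. So \eqref{mceq} and \eqref{rotation} give
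\begin{align}
\Delta\sigma = -[\sigma_{1},\sigma_{2}]. \label{hsystem}
\end{align}

\section{The Potential Fails Cone Stability}
We can now prove \eqref{introineq}.

\begin{proposition}\label{mainprop}
The potential $\sigma$ of a harmonic map $\phi : S^{2} \to G$ satisfies
\begin{align*}
I_{\phi}(\sigma) = -\int_{S^{2}}|d\sigma|^{2} \leq -2\int_{S^{2}}|\sigma|^{2}.
\end{align*}
\end{proposition}
\begin{proof}
By \eqref{rotation} and \eqref{hsystem},
\begin{align*}
[\sigma_{1},\alpha_{1}] + [\sigma_{2},\alpha_{2}] = -2[\sigma_{1},\sigma_{2}] = 2\Delta\sigma.
\end{align*}
We put $X = \sigma$ in \eqref{groupindex} and integrate by parts:
\begin{align*}
I_{\phi}(\sigma) = \int_{S^{2}}|d\sigma|^{2} + 2\langle\sigma,\Delta\sigma\rangle = -\int_{S^{2}}|d\sigma|^{2}.
\end{align*}
Finally, $\sigma$ has mean zero and the first nonzero eigenvalue of $-\Delta$ on $S^{2}$ is $2$. Therefore $\int_{S^{2}}|d\sigma|^{2} \geq 2\int_{S^{2}}|\sigma|^{2}$.
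\end{proof}

Equality can occur. Let $G$ be the group of unit quaternions, and let $\phi(x) = x$ be the inclusion of the sphere of imaginary unit quaternions. Then $\alpha = -x \times dx$, and $\sigma(x) = x$ for the outward orientation. The corresponding vector field $\phi\sigma = -1$ is a unit normal to this equator, and $I_{\phi}(\sigma) = -8\pi = -2\int_{S^{2}}|\sigma|^{2}$.

\section{Proof of the Main Theorem}
\begin{proof}[Proof of Theorem \ref{mainthm}]
Let $\phi : S^{2} \to G$ be a nonconstant harmonic map, and let $\sigma \not\equiv 0$ be its potential. By Proposition \ref{mainprop},
\begin{align*}
I_{\phi}(\sigma) + \frac{1}{4}\int_{S^{2}}|\sigma|^{2} \leq -\frac{7}{4}\int_{S^{2}}|\sigma|^{2} < 0.
\end{align*}
By Proposition \ref{coneprop}, $\phi$ is neither stable nor cone stable. Thus $N = G$ satisfies both hypotheses of Theorem \ref{hsuthm}, and $\Sing(u)$ has Hausdorff codimension at least four.
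\end{proof}

\begin{thebibliography}{Kra26b}

\bibitem[Bet93]{Bet93}
F. Bethuel, \emph{On the singular set of stationary harmonic maps}, Manuscripta Math. \textbf{78} (1993), 417--443.

\bibitem[BC84]{BC84}
H. Brezis and J.-M. Coron, \emph{Multiple solutions of $H$-systems and Rellich's conjecture}, Comm. Pure Appl. Math. \textbf{37} (1984), 149--187.

\bibitem[BR90]{BR90}
F. E. Burstall and J. H. Rawnsley, \emph{Twistor theory for Riemannian symmetric spaces}, Lecture Notes in Math. 1424, Springer, 1990.

\bibitem[H\'el91]{Hel91}
F. H\'elein, \emph{R\'egularit\'e des applications faiblement harmoniques entre une surface et une vari\'et\'e riemannienne}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{312} (1991), 591--596.

\bibitem[H\'el02]{Hel02}
F. H\'elein, \emph{Harmonic maps, conservation laws and moving frames}, 2nd ed., Cambridge Tracts in Math. 150, Cambridge Univ. Press, 2002.

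\bibitem[HW99]{HW99}
M.-C. Hong and C.-Y. Wang, \emph{On the singular set of stable-stationary harmonic maps}, Calc. Var. Partial Differential Equations \textbf{9} (1999), 141--156.

\bibitem[Hsu05]{Hsu05}
D. Hsu, \emph{An approach to the regularity for stable-stationary harmonic maps}, Proc. Amer. Math. Soc. \textbf{133} (2005), 2805--2812.

\bibitem[KS24]{KS24}
M. Karpukhin and D. Stern, \emph{Existence of harmonic maps and eigenvalue optimization in higher dimensions}, Invent. Math. \textbf{236} (2024); arXiv:2207.13635.

\bibitem[Kra26a]{Kra26a}
J. Krantz, \emph{Partial regularity of stable stationary harmonic maps into certain Lie groups}, arXiv:2605.03809.

\bibitem[Kra26b]{Kra26b}
J. Krantz, \emph{Partial regularity of stable stationary harmonic maps into compact Lie groups}, arXiv:2609.35731.

\bibitem[Li26]{Li26}
X. Li, \emph{Optimal regularity of stable harmonic maps to spheres}, arXiv:2608.20272.

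\bibitem[Lin87]{Lin87}
F.-H. Lin, \emph{A remark on the map $x/|x|$}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{305} (1987), 529--531.

\bibitem[LW06]{LW06}
F.-H. Lin and C.-Y. Wang, \emph{Stable stationary harmonic maps to spheres}, Acta Math. Sin. (Engl. Ser.) \textbf{22} (2006), 319--330.

\bibitem[Mil63]{Mil63}
J. Milnor, \emph{Morse theory}, Ann. of Math. Studies 51, Princeton Univ. Press, 1963.

\bibitem[Nap80]{Nap80}
C. R. Nappi, \emph{Some properties of an analog of the chiral model}, Phys. Rev. D \textbf{21} (1980), 418--420.

\bibitem[Riv95]{Riv95}
T. Rivi\`ere, \emph{Everywhere discontinuous harmonic maps into spheres}, Acta Math. \textbf{175} (1995), 197--226.

\bibitem[SU82]{SU82}
R. Schoen and K. Uhlenbeck, \emph{A regularity theory for harmonic maps}, J. Differential Geom. \textbf{17} (1982), 307--335.

\bibitem[SU84]{SU84}
R. Schoen and K. Uhlenbeck, \emph{Regularity of minimizing harmonic maps into the sphere}, Invent. Math. \textbf{78} (1984), 89--100.

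\bibitem[Sim96]{Sim96}
L. Simon, \emph{Theorems on regularity and singularity of energy minimizing maps}, Birkh\"auser, 1996.

\bibitem[ZM78]{ZM78}
V. E. Zakharov and A. V. Mikhailov, \emph{Relativistically invariant two-dimensional models of field theory which are integrable by means of the inverse scattering problem method}, Sov. Phys. JETP \textbf{47} (1978), 1017--1027.

\end{thebibliography}

\end{document}
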